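\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\p}{\partial}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{\bf A short proof of the bispectrality of\\ polynomial Darboux transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakalov, Horozov and Yakimov proved that polynomial Darboux transformations of
Bessel and Airy wave functions are bispectral, and that the bispectral
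involution preserves this class. We derive both statements from a single
cancellation, which rests on the fact that operators in $x$ commute with
operators in $z$. The Bessel and Airy cases are treated together. No adjoint
involution, noncommutative localization or Wronskian asymptotics is needed.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The bispectral problem of Duistermaat and Gr\"unbaum \cite{DG} is to find the
functions $\Psi(x,z)$ which satisfy a pair of equations
\begin{equation}\label{bisp}
\mathcal L(x,\p_x)\Psi=u(z)\Psi,\qquad \Lambda(z,\p_z)\Psi=\Theta(x)\Psi,
\end{equation}
with ordinary differential operators $\mathcal L,\Lambda$ and nonconstant
functions $u,\Theta$. It was solved in \cite{DG} for $\mathcal L$ of order two.
Wilson \cite{W} solved it for commutative algebras of rank one. He also
introduced the \emph{bispectral involution} $b$, which interchanges the two
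variables of a wave function.

Solutions of every rank were constructed by Bakalov, Horozov and Yakimov
\cite{BHY1}, and in the Airy case independently by Kasman and Rothstein
\cite{KR}. One starts from a Bessel or Airy operator $L$ with wave function
$\Psi$, takes a suitable right factor $P$ of a polynomial in $L$, and forms
$\Psi_W=g(z)^{-1}P\Psi$. This is a \emph{polynomial Darboux transformation}
(Definition~\ref{def} below). The main results of \cite{BHY1} are the following.

\begin{theorem}\label{t1}
Every polynomial Darboux transformation $\Psi_W$ of a Bessel or Airy wave
function satisfies a pair of equations \eqref{bisp}.
\end{theorem}

\begin{theorem}\label{t2}
For every such $\Psi_W$, the series $b\Psi_W$ is a wave function, and it is a
polynomial Darboux transformation of the same Bessel or Airy wave function.
\end{theorem}

Let us recall the existing proofs. It is easy to rewrite the passage from
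$\Psi$ to $\Psi_W$ by means of an operator in $z$. The difficulty is to do the
same for the way back. In \cite{BHY1} one shows that the class is stable under
the adjoint and sign involutions $a$ and $s$ of Sato's Grassmannian, and then
uses Wilson's identity $ab=bas$. The Airy case needs modified involutions. The
rationality of $P$ and the normalization of $\Psi_W$ come from expansions of
Wronskians.

The shortest earlier argument that we know is \cite[Theorem 3.2]{BHY2}; see
\cite[Theorem 2.1]{GHY} and \cite[Theorem 2.3]{HY} for its noncommutative forms.
There one introduces an anti-isomorphism between two algebras of operators,
extends it to rings of fractions, and applies it to an inverted factorization.
This gives the second equation in \eqref{bisp} once a suitable factorization is
known. It leaves aside the normalization and the description of $P$ by its
kernel. A different approach, through Calogero--Moser matrices, is due to
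Rothstein \cite{R}; in the Bessel case it excludes conditions at $z=0$.

Our proof is this. Suppose that an operator $S$ in $x$ and an operator $S'$ in
$z$ satisfy $S\Psi=S'\Psi$. If $S\,\Xi=\Psi$, then
$$
S(S'\Xi)=S'(S\,\Xi)=S'\Psi=S\Psi .
$$
Since $S$ is injective on formal series, $S'\Xi=\Psi$. So the way back in $x$ is
at once a way back in $z$. This is a variant of the familiar proof that a
one-sided inverse is two-sided. It produces the same operator $\Lambda$ as
\cite{BHY2}, without the anti-isomorphism or the rings of fractions.

We also remove the Wronskians. The rationality of $P$ follows from solving $n$
linear equations in $n+1$ unknowns, as in Ore's construction of common multiples
\cite{O}. The normalization follows from the multiplicativity of top terms, a
form of Gauss's lemma. From \cite{BHY1} we take the definitions, the exchange
formula \eqref{flat}, the double expansion in Lemma~\ref{sym}, and the use of
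scaling, translation and commuting Bessel operators in Sect.~4. The splitting of
a kernel by exponential factors goes back to \cite{W}. None of the lemmas of
these papers is assumed.

The paper is organized as follows. Sect.~1 fixes the notation, and Sect.~2 proves
Theorems \ref{t1} and \ref{t2}. A reader who is content with the definition by
operators can stop there. Sect.~3 shows that the definition by conditions gives
the same class, so the theorems hold for both definitions in \cite{BHY1}.
Sect.~4 recovers the supplementary statement on the rank, and Sect.~5 gives an
example. Results are cited by their numbers in the arXiv versions.

\section{Preliminaries}

This section recalls the definitions of \cite{BHY1}, in a notation which covers
both families.

\subsection{Bessel and Airy wave functions}

A \emph{wave function} is a formal series
$e^{xz}\bigl(1+\sum_{k\ge1}a_k(x)z^{-k}\bigr)$. It is written $\Psi_W$, where $W$
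is the corresponding plane in Sato's Grassmannian. We shall work only with the
series.

\emph{Bessel case.} Let $\beta\in\C^N$ with $\sum\beta_i=N(N-1)/2$, and
$$
L=L_\beta=x^{-N}(x\p_x-\beta_1)\cdots(x\p_x-\beta_N).
$$
Then $\Psi=\Psi_\beta$ is the unique wave function which depends only on $xz$ and
satisfies $L\Psi=z^N\Psi$. Put
$$
y=z,\qquad D=x\p_x,\qquad X=x^N,\qquad \kappa=1.
$$

\emph{Airy case.} Let $N\ge2$, $\alpha_0\ne0$ and
$L=\p_x^N+\sum_{i=2}^{N-1}\alpha_i\p_x^{N-i}-\alpha_0x$. With
$s=(\alpha_0x)^{1/N}$, the equation $L\varphi=0$ has a formal solution
$\varphi(x)=s^de^{\omega(s)}(1+O(s^{-1}))$, where $\omega$ is a polynomial of
degree $N+1$ and $\varphi'/\varphi=s+O(s^{-1})$. Put
$$
y=z^N/\alpha_0,\qquad D=\p_x,\qquad X=\alpha_0x,\qquad \kappa=z^de^{\omega(z)}.
$$
Then $\Psi=\varphi(x+y)$, expanded at $z=\infty$, is $\kappa(z)$ times a wave
function. We keep the factor $\kappa$ in all wave functions from now on. Removing
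it merely conjugates the operators in $z$.

For an operator $A=A(x,\p_x)$ we write $A_x=A$ and $A_y=A(y,\p_y)$. In both cases
$X_y=z^N$, and
\begin{equation}\label{basic}
D_x\Psi=D_y\Psi,\qquad L_x\Psi=z^N\Psi,\qquad L_y\Psi=X\Psi .
\end{equation}
Let $R=\C(X)[D]$ and $R_0=\C[X][D]$. Note that $L\in R$. For
$T=\sum t_{jk}X^jD^k\in R_0$ put $T^\flat=\sum t_{jk}D^kL^j\in R$. Then
\eqref{basic} gives
\begin{equation}\label{flat}
T_x\Psi=T^\flat_y\Psi .
\end{equation}

Let $\F$ be the space of series $\kappa e^{xz}\sum_{k\le m}a_k(x)z^k$, with $a_k$
meromorphic on a fixed disc. If $a_m\ne0$, we call $a_m(x)z^m$ the \emph{top
term}. Operators in $x$, and operators in $y$ with rational coefficients, act on
$\F$, and the two actions commute. An operator $a(x)\p_x^n+\cdots$ multiplies top
terms by $a(x)z^n$. Therefore:
\begin{itemize}
\item[(F1)] A nonzero operator in $x$ is injective on $\F$.
\item[(F2)] For a monic polynomial $g$ in $z$, the series $g^{-1}A_x\Psi$ is a
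wave function iff $A$ is monic of order $\deg g$.
\end{itemize}
For a polynomial in $y$, the words ``monic'' and ``degree'' always refer to $z$.

\subsection{The bispectral involution}

Let $\M\subset\F$ be spanned by the series $\rho_1(x)\rho_2(y)D_x^k\Psi$ with
$\rho_1,\rho_2$ rational. The involution $b$ of $\M$ interchanges $x$ and $y$:
$$
b\bigl(\rho_1(x)\rho_2(y)D_x^k\Psi\bigr)=\rho_1(y)\rho_2(x)D_x^k\Psi .
$$
This is well defined. In the Bessel case, expansion at infinity embeds
$e^{-xz}\M$ in $\C[[x^{-1},z^{-1}]][x,z]$, and $b$ is the literal interchange. In
the Airy case the series $D_x^k\Psi$, $0\le k<N$, are independent over $\C(x,y)$,
because the degrees of their top terms are distinct modulo $N$. The higher
derivatives reduce to these, with coefficients depending only on $x+y$. (In this
case \cite{BHY1} writes $b_1$ for $b$.) By \eqref{basic},
$$
b(A_x\Phi)=A_y\,b\Phi
$$
for all $\Phi\in\M$ and all $A$ with rational coefficients.

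\subsection{Polynomial Darboux transformations}

A wave function $\Psi_W$ is a \emph{Darboux transformation} of $\Psi$ if
\begin{equation}\label{darb}
\Psi_W=g^{-1}P_x\Psi,\qquad \Psi=f^{-1}Q_x\Psi_W
\end{equation}
for differential operators $P,Q$ and monic polynomials $f,g$ in $z$. Call an
operator \emph{admissible} if it is monic and equals $\rho(x)T$ with $\rho$
rational and $T\in R$. In the Airy case this means that it is monic with rational
coefficients. In the Bessel case it means that it has the form
$x^{-n}\sum_{k\le n}p_k(x^N)D^k$ with $p_k$ rational and $p_n=1$.

\begin{definition}\label{def}
The Darboux transformation \eqref{darb} is \emph{polynomial} if:
\begin{itemize}
\item[(i)] $P$ is admissible;
\item[(ii)] $f=f(y)$ and $g=g(y)$ are polynomials in $y$, and $fg=h(z^N)$ for a
polynomial $h$;
\item[(iii)] in the Bessel case, the coefficients $a_k(x)$, $k\ge1$, of $\Psi_W$
vanish at $x=\infty$; in the Airy case, $b\Psi_W$ is a wave function.
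\end{itemize}
\end{definition}

By (ii) and (F1) we have $QP=h(L)$. Definition~\ref{def} is the one in
\cite[Theorem 2.7 and Definition 4.3]{BHY1}. In the Airy case that paper states
(ii) only for $g$. The rest of (ii) follows from Proposition~\ref{rank}(ii),
whose proof is independent of Sect.~2 and~3. Condition (iii) is only a
normalization: Theorem~\ref{cond} shows that exactly one choice of $g$ meets it.

\section{Bispectrality of polynomial Darboux transformations}

In this section we prove Theorems \ref{t1} and \ref{t2}. The first lemma is the
main point, and the second restates the normalization.

\begin{lemma}\label{key}
If $S\in R_0$ and $\Xi\in\F$ satisfy $S_x\Xi=\Psi$, then $S^\flat_y\Xi=\Psi$.
\end{lemma}

\begin{proof}
We have $S_xS^\flat_y\Xi=S^\flat_yS_x\Xi=S^\flat_y\Psi=S_x\Psi$. Cancel $S_x$ by
(F1).
\end{proof}

\begin{lemma}\label{sym}
A wave function $\Psi_W\in\M$ satisfies {\rm(iii)} iff $b\Psi_W$ is a wave
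function.
\end{lemma}

\begin{proof}
In the Airy case there is nothing to prove. In the Bessel case each property says
that $e^{-xz}\Psi_W\in1+x^{-1}z^{-1}\C[[x^{-1},z^{-1}]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
First we clear denominators. Write $P=p(x)^{-1}T$ with $T\in R_0$ and $p$ a
polynomial. Since $h(L)=(Qp^{-1})T$, division with remainder in $R$ shows that
$Qp^{-1}\in R$. Hence $S=Qp^{-1}\theta(X)$ lies in $R_0$ for some nonconstant
polynomial $\theta$. Every polynomial in $x$ divides a nonzero polynomial in $X$,
so we may assume that $\theta(X)=p(x)q(x)$ with $q$ a polynomial. Rescale so that
$p(y)$ and $q(y)$ are monic. Now $Q=Sq^{-1}$, and \eqref{darb} reads
$$
\Psi_W=\frac{T_x\Psi}{p(x)g(y)},\qquad
\Psi=S_x\Bigl(\frac{\Psi_W}{q(x)f(y)}\Bigr).
$$
By \eqref{flat} and Lemma~\ref{key}, we may replace $T_x$ by $T^\flat_y$ and
$S_x$ by $S^\flat_y$. In terms of the operators
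$$
P_{\rm b}=g(x)^{-1}T^\flat,\qquad Q_{\rm b}=S^\flat f(x)^{-1},
$$
the result is
\begin{equation}\label{dual}
\Psi_W=p(x)^{-1}(P_{\rm b})_y\Psi,\qquad \Psi=q(x)^{-1}(Q_{\rm b})_y\Psi_W .
\end{equation}
Applying $b$, we get
$$
b\Psi_W=p(y)^{-1}(P_{\rm b})_x\Psi,\qquad \Psi=q(y)^{-1}(Q_{\rm b})_x\,b\Psi_W .
$$
This is \eqref{darb} for $b\Psi_W$. By Lemma~\ref{sym}, $b\Psi_W$ is a wave
function, and it satisfies (iii) because $b(b\Psi_W)=\Psi_W$. By (F2), $P_{\rm b}$
is monic, so it is admissible. Finally $p(y)q(y)=\theta(z^N)$, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Composing the two equations in \eqref{darb}, and the two in \eqref{dual}, gives
\begin{equation}\label{eig}
(PQ)_x\Psi_W=h(z^N)\Psi_W,\qquad (P_{\rm b}Q_{\rm b})_y\Psi_W=\theta(X)\Psi_W .
\end{equation}
If $h$ is constant, then $\Psi_W=\Psi$ and we use \eqref{basic} instead.
\end{proof}

\begin{remark}
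By (F1) we have the operator identities $QP=h(L)$ and
$Q_{\rm b}P_{\rm b}=\theta(L)$. Together with \eqref{flat}, they show that
\eqref{eig} also holds when $\Psi$ is replaced by any analytic solution of
\eqref{basic}.
\end{remark}

\section{Polynomial Darboux transformations and conditions}

There is also a constructive definition, which prescribes $\Ker P$ and reads off
$g$ from it. We show here that it is equivalent to Definition~\ref{def}.

Put $s=x$ in the Bessel case, and let $\varepsilon=e^{2\pi i/N}$. In both cases
the substitution $s\mapsto\varepsilon s$ fixes $R$ elementwise. Kernels are taken
among formal solutions at $x=\infty$. These form part of the differential field
generated over $\C((s^{-1}))$ by the powers $x^\gamma$, by $\ell=\ln x$, and by
exponentials of polynomials in $s$. We use two standard facts about this field
\cite[Ch.~3]{PS}. Its constants are $\C$, so $\dim\Ker A\le\ord A$ for $A\ne0$.
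Nonzero series with different exponential factors are linearly independent.

A \emph{block} is a space of one of the following two kinds.
\begin{itemize}
\item[(A)] A block at $\mu\in\C$, where $\mu\ne0$ in the Bessel case, is
$a(D)\Ker(L-\mu)$ for a nonzero polynomial $a$.
\item[(B)] In the Bessel case, a block at $0$ is the span of
$v,\p_\ell v,\p_\ell^2v,\dots$, where $0\ne v\in x^\gamma\C[X][\ell]$ and $v$ is
killed by a power of $L$.
\end{itemize}
Since $D_x\Psi=D_y\Psi$, a block (A) comes from imposing the condition $a(D_y)$ on
$\Psi$ at the points $z^N=\mu$. The blocks are thus the spans of the groups of
basis vectors in \cite[Definition 2.5]{BHY1}. For the Airy case see
\cite[Proposition 4.9]{BHY1} and \cite{KR}; as in the examples of \cite{BHY1}, we
impose the conditions on $\Psi$ with the factor $\kappa$ included.

\begin{theorem}\label{cond}
{\rm(i)} A finite-dimensional space $U$ is the kernel of an admissible right
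factor $P$ of some $h(L)\neq0$ iff it is a direct sum of blocks.

{\rm(ii)} For such $P$, let $n_\mu$ be the total dimension of the blocks at
$\mu$. Then $g^{-1}P\Psi$ is a polynomial Darboux transformation for exactly one
monic $g$, namely
\begin{equation}\label{g}
g=z^{n_0}\prod_{\mu\ne0}(z^N-\mu)^{n_\mu/N}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
We begin with $\Ker h(L)$. For $\mu$ as in (A), let $\varphi_\mu$ be
$\Psi(x,\lambda)$ with $\lambda^N=\mu$ (Bessel), or $\varphi(x+\mu/\alpha_0)$
expanded at $s=\infty$ (Airy). Let $\varphi_{\mu,j}$, $0\le j<N$, be its images
under $s\mapsto\varepsilon^js$. They solve $L\varphi_{\mu,j}=\mu\varphi_{\mu,j}$.
Their exponential factors are $\exp(\varepsilon^j\lambda x)$, respectively
$\exp(\omega(\varepsilon^js)+\mu\varepsilon^js/\alpha_0)$, and these are distinct
for distinct pairs $(\mu,j)$.

We have $LD=(D+N)L$, respectively $LD=DL+\alpha_0$. So $L-\mu$ acts on
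$a(D)\varphi_{\mu,j}$ by replacing $a(t)$ with $\mu(a(t+N)-a(t))$, respectively
$\alpha_0a'(t)$. This lowers the degree of $a$ by exactly one. Hence the
$D^k\varphi_{\mu,j}$ with $k<m$ form a basis of $\Ker(L-\mu)^m$. In the Bessel
case $x^{Nm}L^m$ is a polynomial in $D$, so $\Ker L^m$ has a basis of $Nm$
functions $x^\gamma\ell^k$. Together these give a basis of $\Ker h(L)$. In
particular $\dim\Ker P=\ord P$ for every right factor $P$ of $h(L)$.

Suppose that $U=\Ker T\subset\Ker h(L)$ with $T\in R$. Each of our basis vectors
lies in one of the spaces
$$
\C((s^{-1}))\varphi_{\mu,j},\qquad x^\gamma\C(X)[\ell]\quad(\gamma\in\C/N\Z),
$$
the latter occurring only in the Bessel case. These spaces are independent and
stable under $R$, so $U$ is the direct sum of its intersections with them. An
intersection of the first type consists of the $a(D)\varphi_{\mu,j}$ with $a$ in
some space of polynomials. That space does not depend on $j$, because
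$s\mapsto\varepsilon s$ fixes $T$. A basis of it gives blocks (A). An
intersection of the second type is stable under $\p_\ell$, which commutes with
$R$. A Jordan basis for $\p_\ell$ gives blocks (B).

Conversely, every block has the form $A(\Ker E)$ with $A,E\in R$, where $\ord E$
is the dimension of the block. For (A) take $A=a(D)$ and $E=L-\mu$. For (B) let
$m-1$ be the degree of $v$ in $\ell$, and take $E=(D-\gamma)^m$. On $\Ker E$ the
operator $D-\gamma$ acts as $\p_\ell$. So $v=A(x^\gamma\ell^{m-1})$ for some
$A\in R_0$, and the block is $A(\Ker E)$.

Now let $U=\bigoplus A_i(\Ker E_i)$ and $n=\dim U=\sum\ord E_i$. We look for
$T\in R$ of order at most $n$ such that each $TA_i$ has remainder zero on right
division by $E_i$. These are $n$ homogeneous linear equations over $\C(X)$ for the
$n+1$ coefficients of $T$. A nonzero solution kills $U$, so it has order $n$ and
kernel $U$. Since $U\subset\Ker h(L)$ for some $h\ne0$, division with remainder
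shows that $T$ is a right factor of $h(L)$. Dividing $T$ by its leading
coefficient gives $P$.
\end{proof}

For part (ii) we look at how an operator in $y$ acts on top terms.

\begin{lemma}\label{top}
For every $A\ne0$ with rational coefficients there are a polynomial
$\sigma_A\ne0$ and an integer $\delta_A$ such that $A_y$ multiplies all top terms
in $\F$ by $\sigma_A(x)z^{\delta_A}$. If $A$ is monic, then $\delta_A\ge0$. If
moreover $\delta_A=0$, then $\sigma_A(y)$ is monic of degree $\ord A$.
\end{lemma}

\begin{proof}
In the Bessel case $\p_y$ multiplies top terms by $x$. Write
$A=\sum a_k(x)\p_x^k$ and put $\hat A=\sum a_k(z)x^k$.

In the Airy case $\p_y$ multiplies top terms by $z$, and $L_y$ multiplies them by
$X$. Indeed, $L_y(z^m\Psi)=Xz^m\Psi+[L_y,z^m]\Psi$, and the last term has degree
at most $(m-N)+(N-1)<m$. Write $A=\sum a_{kj}(x)\p_x^kL^j$ with $0\le k<N$, and
put $\hat A=\sum a_{kj}(y)z^kX^j$. Terms with different $k$ have different
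degrees modulo $N$, so they cannot cancel.

In both cases $\hat A$ is a nonzero polynomial in $x$ over $\C(z)$, and we take
$\sigma_A(x)z^{\delta_A}$ to be its top term at $z=\infty$. If $A$ is monic of
order $n$, then $\hat A$ contains the term $x^n$, respectively $z^kX^j$ with
$k+Nj=n$, and no higher power of $x$. So $\delta_A\ge0$. If $\delta_A=0$, then
$k=0$ in the Airy case, and in both cases this term is the leading term of
$\sigma_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cond}{\rm(ii)}]
Clearly $\sigma_{AB}=\sigma_A\sigma_B$ and $\delta_{AB}=\delta_A+\delta_B$. Take
$h$ monic and write $h(L)=QP$. By \eqref{basic}, $\sigma_{h(L)}=h(X)$ and
$\delta_{h(L)}=0$. Lemma~\ref{top} then forces $\delta_P=\delta_Q=0$. So
$\sigma_P(y)$ and $\sigma_Q(y)$ are monic, $\deg\sigma_P(y)=\ord P$, and
$\sigma_Q(y)\sigma_P(y)=h(z^N)$.

The series $b\bigl(g(y)^{-1}P_x\Psi\bigr)=g(x)^{-1}P_y\Psi$ has top term
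$\sigma_P(x)/g(x)$. Thus it is a wave function iff $g=\sigma_P$. By (F2) and
Lemma~\ref{sym}, Definition~\ref{def} holds for this $g$, with $f=\sigma_Q$, and
for no other $g$.

It remains to compute $\sigma_P$. By (i), the sum of the blocks at $\mu$ is the
kernel of an admissible operator $P_\mu$. It is a right factor both of $P$ and of
a power of $L-\mu$. Hence $\sigma_{P_\mu}(y)$ is monic of degree $n_\mu$, and it
divides both $\sigma_P(y)$ and a power of $z^N-\mu$. For $\mu\ne0$ it is a
polynomial in $z^N$. This is clear in the Airy case. In the Bessel case $N$
divides $n_\mu$, so $P_\mu$ lies in $R$ and is invariant under
$x\mapsto\varepsilon x$; then so is $\sigma_{P_\mu}$. Therefore
$\sigma_{P_\mu}(y)$ is the factor of \eqref{g} belonging to $\mu$. These factors
are coprime and their degrees add up to $\ord P$, so their product is
$\sigma_P(y)$.
\end{proof}

\section{Spectral algebras and their rank}

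In \cite[Theorems 3.3 and 4.5]{BHY1} bispectrality is accompanied by a statement
about the rank. We prove it here for completeness.

The \emph{spectral algebra} $A_W$ consists of the polynomials $a(z)$ such that
$a\Psi_W=A_x\Psi_W$ for some differential operator $A$. Its \emph{rank} is the
greatest common divisor of their degrees. Write $A_V$ for the spectral algebra of
$\Psi$. A vector $\beta\in\C^N$ is \emph{generic} if $\Psi_\beta$ is not a Darboux
transformation of any $\Psi_\gamma$ with $\gamma\in\C^r$, $r<N$.

\begin{proposition}\label{rank}
{\rm(i)} Darboux transformations preserve the rank.

{\rm(ii)} In the Airy case, and in the Bessel case for generic $\beta$, we have
$A_V=\C[z^N]$.
\end{proposition}

With Theorem~\ref{t2}, this gives $\rank A_W=\rank A_{bW}=N$ for all polynomial
Darboux transformations in these cases.

\begin{proof}
(i) If $A\Psi=a\Psi$, then $PAQ\Psi_W=afg\Psi_W$. So $fg$ and $afg$ lie in $A_W$,
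and $\rank A_W$ divides $\deg a$. The converse divisibility follows by symmetry.

(ii) Applying $D_y-D_x$ to $A\Psi=a\Psi$ gives $[A,D]\Psi=(D_ya)\Psi$. In the Airy
case, if $a\notin\C[z^N]$, repeating this step gives a nonzero eigenvalue of
negative degree. That is impossible, since a nonzero operator in $x$ does not
lower the degree of a top term.

In the Bessel case the same formula shows that $A_V$ is spanned by monomials.
Suppose that $A\Psi=z^k\Psi$ with $N\nmid k$. Then $[A,D]=kA$, so
$A=x^{-k}(D-\eta_1)\cdots(D-\eta_k)$ with constants $\eta_i$. By (F1), $AL=LA$,
which says that $(\eta+N)\cup\beta=(\beta+k)\cup\eta$ as multisets. Hence $\beta$
modulo $N$ is invariant under the shift by $k$, and so under the shift by
$r=\gcd(k,N)<N$. After reordering, $\beta$ is therefore congruent modulo $N$ to
$$
\beta'=(\gamma_i+jr)_{1\le i\le r,\ 0\le j<N/r}
$$
for some $\gamma\in\C^r$. Comparing sums gives $\sum\gamma_i\equiv r(r-1)/2$
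modulo $r$, and we get equality by adding a multiple of $r$ to $\gamma_1$. Then
$\sum\beta'_i=\sum\beta_i$ and $L_{\beta'}=L_\gamma^{N/r}$, so
$\Psi_{\beta'}=\Psi_\gamma$.

Choose $n\in N\Z$ so large that the integers $m_i=(\beta_i'-\beta_i+n)/N$ are
nonnegative. Their sum is $n$. The monic operator
$$
P=x^{-n}\prod_{i=1}^N\prod_{j=0}^{m_i-1}(D-\beta_i-jN)
$$
satisfies $PL_\beta=L_{\beta'}P$. Since $z^{-n}P\Psi_\beta$ is a wave function
depending only on $xz$, it equals $\Psi_{\beta'}$. Interchanging $\beta$ and
$\beta'$ gives the way back. Thus $\beta$ is not generic.
\end{proof}

\section{An example}

The proof in Sect.~2 is constructive. We apply it to
\cite[Example 5.8]{BHY1}, where $L=\p_x^2-x$ and $y=z^2$. Take the single block
$(\p_x+c)\Ker(L-\mu)$, and put $\nu=c^2-\mu$ and $E=\p_x-c$. Then
$(L-\mu)^2=QP$ with
$$
P=L-\mu-(x-\nu)^{-1}E,\qquad Q=L-\mu+E\,(x-\nu)^{-1}.
$$
Here $f=g=y-\mu$ and $p=q=x-\nu$, and
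\begin{align*}
T&=(x-\nu)(L-\mu)-E, & T^\flat&=(x-\mu)(L-\nu)-E,\\
S&=(L-\mu)(x-\nu)+E, & S^\flat&=(L-\nu)(x-\mu)+E.
\end{align*}
So $P_{\rm b}$ and $Q_{\rm b}$ are obtained from $P$ and $Q$ by interchanging
$\mu$ and $\nu$. The same symmetry can be seen in the wave function
$$
\Psi_W=\Psi-\frac{(\p_x-c)\Psi}{(x-\nu)(y-\mu)} .
$$

\begin{small}
\begin{thebibliography}{BHY2}
\bibitem[BHY1]{BHY1} B.~Bakalov, E.~Horozov, M.~Yakimov, \emph{Bispectral algebras
of commuting ordinary differential operators}, Comm. Math. Phys. 190 (1997),
331--373; q-alg/9602011.
\bibitem[BHY2]{BHY2} B.~Bakalov, E.~Horozov, M.~Yakimov, \emph{General methods for
constructing bispectral operators}, Phys. Lett. A 222 (1996), 59--66;
q-alg/9605011.
\bibitem[DG]{DG} J.~J.~Duistermaat, F.~A.~Gr\"unbaum, \emph{Differential equations
in the spectral parameter}, Comm. Math. Phys. 103 (1986), 177--240.
\bibitem[GHY]{GHY} J.~Geiger, E.~Horozov, M.~Yakimov, \emph{Noncommutative
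bispectral Darboux transformations}, arXiv:1508.07879.
\bibitem[HY]{HY} E.~Horozov, M.~Yakimov, \emph{Adelic and rational Grassmannians
for finite dimensional algebras}, arXiv:2408.04355.
\bibitem[KR]{KR} A.~Kasman, M.~Rothstein, \emph{Bispectral Darboux
transformations: the generalized Airy case}, Physica D 102 (1997), 159--176;
q-alg/9606018.
\bibitem[O]{O} O.~Ore, \emph{Theory of non-commutative polynomials}, Ann. of Math.
34 (1933), 480--508.
\bibitem[PS]{PS} M.~van der Put, M.~F.~Singer, \emph{Galois Theory of Linear
Differential Equations}, Springer, 2003.
\bibitem[R]{R} M.~Rothstein, \emph{Calogero--Moser pairs and the Airy and Bessel
bispectral involutions}, q-alg/9611027.
\bibitem[W]{W} G.~Wilson, \emph{Bispectral commutative ordinary differential
operators}, J. Reine Angew. Math. 442 (1993), 177--204.
\end{thebibliography}
\end{small}
\end{document}
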